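\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\ord}{\operatorname{ord}}
\title{Sets of $q$ points in $\mathrm{AG}(2,q)$ that determine\\ at most $0.51\,q$ directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a power of a prime $p$. We prove that a set of $q$ points of
$\mathrm{AG}(2,q)$ determining at most $0.51q$ directions is either a coset of
an $\F_p$-subspace or, for odd $q$, a cone over the graph of $x^{(r+1)/2}$ on
a subfield $\F_r$. For non-prime $q$, a classification was known only up to
$(q+p)/2$ directions. As a consequence, if $q$ is odd and its largest proper
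subfield has order $r\ge29$, then the next possible number of directions after
$(q+3)/2$ is exactly $(q+q/r)/2+1$.
\end{abstract}

\section{Introduction}

Let $q=p^n$, let $U\subseteq\F_q^2$ have $q$ points, and let $N$ be the number
of directions of lines joining two points of $U$. Call $U$ \emph{linear} if it
is a coset of an $\F_p$-subspace. A linear set has $N\le(q-1)/(p-1)$. For odd
$q$, let $\UU_q$ be the graph of $x^{(q+1)/2}$; it has $N=(q+3)/2$.

\subsection*{Previous results}
\begin{itemize}
\item If $N\le(q+1)/2$, then $U$ is linear. This is due to R\'edei and Megyesi
\cite{Redei} for prime $q$, and to Blokhuis, Ball, Brouwer, Storme and
Sz\H onyi \cite{BBBSS} and Ball \cite{Ball} in general.
\item If $q$ is even and $N=q/2+1$, then $U$ is linear (Sziklai \cite{Sz1}).
\item For an odd prime $q$, Lov\'asz and Schrijver \cite{LS} showed that
$N=(q+3)/2$ characterizes $\UU_q$. G\'acs \cite{Gacs} showed that the next
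value of $N$ is at least about $2q/3$.
\item If $q$ is odd, $n\ge2$ and $N\le(q+p)/2$, then $U$ is linear or affinely
equivalent to $\UU_q$. This is due to G\'acs, Lov\'asz and Sz\H onyi
\cite{GLS} for $n=2$ and to Csajb\'ok \cite{Cs} in general. For $n=2$ it is
sharp, by an example of Polverino, Sz\H onyi and Weiner \cite{PSW}.
\end{itemize}
So in fixed characteristic the classification reached only a bounded distance
beyond $q/2$. We extend it to a distance proportional to $q$.

\subsection*{New results}
Let $q=r^h$ be odd, with $h\ge1$, and let $H$ be the group of nonzero squares
of $\F_r$. An \emph{$\F_r$-cone} is a translate of a set
\[
W\cup(W+Hu_1)\cup(W+Hu_2),
\]
where $W\subseteq\F_q^2$ is an $\F_r$-subspace of dimension $h-1$ and
$u_1,u_2$ are $\F_r$-independent modulo $W$. It has $q$ points. The
$\F_q$-cones are the affine images of $\UU_q$. The idea of taking cones is not
new: for $h=2$ it is the construction of \cite{PSW}. Put
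\[
C_p=49\quad\text{for }p\in\{3,5,7\},\qquad C_p=23\quad\text{for all other primes.}
\]

\begin{theorem}\label{main}
Let $U\subseteq\mathrm{AG}(2,q)$ have $q$ points and determine
$N\le q/2+q/(2C_p)+1$ directions. Then either $U$ is linear, or $q$ is odd and
$U$ is an $\F_r$-cone for a subfield $\F_r\subseteq\F_q$ with
$N\ge(q+q/r)/2+1$.
\end{theorem}

The hypothesis holds whenever $N\le0.51q$. For even $q$, the theorem says that
every nonlinear set determines more than $12q/23+1$ directions. For odd $q$ it
gives the following gap.

\begin{corollary}\label{gap}
Let $q$ be odd and not prime, and let $\F_r$ be its largest proper subfield.
If $U$ is neither linear nor affinely equivalent to $\UU_q$, then
\[
N\ge\frac q2+\frac{q}{2\max\{r,C_p\}}+1 .
\]
If $r\ge C_p$, in particular if $r\ge29$, this bound is attained.
\end{corollary}

Together with \cite{GLS}, this determines the value following $(q+3)/2$ for
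every odd non-prime $q$, except when $p\le19$ and $n$ is an odd prime, or
$q\in\{3^4,5^4,3^6,3^9\}$. For example, it is $(q+\sqrt q)/2+1$ for every odd
square $q\notin\{81,625,729\}$. Theorem~\ref{main} is also new for $q=p^2$.

\begin{corollary}\label{square}
Let $q=p^2$ be odd. If $N\le q/2+q/(2C_p)+1$, then $N$ is one of
\[
1,\quad p+1,\quad\frac{q+3}2,\quad\frac{q+p}2+1,\quad\frac{(p+1)^2}2,\quad\frac{q+3p}2+1 .
\]
Each of these is the number of directions of some set of $q$ points.
\end{corollary}

We do not claim that the constants $C_p$ are optimal. For prime $q$, the range
in \cite{Gacs} is larger than ours. Our range contains that of \cite{Cs} for
all odd non-prime $q$ other than $27$, $81$, $125$ and $p^2$ with $p\le19$.

\subsection*{Method and credits}
The only external result used to prove Theorem~\ref{main} is the first one
listed above. Identity \eqref{cof} extends the identity in the proof of
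\cite[Lemma~2.5]{Cs}, and Lemma~\ref{onedir} follows \cite[Lemma~3.1]{Cs}. The
polynomials $F_P$ come from Csajb\'ok's comparison lemma \cite{Cs2,Cs}. The
count of bisecant directions in characteristic two is from \cite{Sz1}. Second
derivatives and reciprocal sums are used over prime fields in \cite{Sz2}.
Lemma~\ref{small} was suggested by the fact that the invariant lines of a plane
foliation lie in its inflection divisor \cite{Pereira}.

There are three new steps. We show that the cofactor $c$ in \eqref{cof} depends
on one variable only. We then expand the R\'edei polynomial at each point of
$U$ and count zeros and poles; this gives a cubic differential equation for the
R\'edei polynomial. Finally we solve that equation.

\section{The R\'edei polynomial and its cofactor}

Put
\[
E=2N-q-2,\qquad t=q+1-N=\frac{q-E}2,\qquad\text{so that } N=t+E+1 .
\]
If $E<0$, then $U$ is linear by \cite{BBBSS,Ball}. So we assume
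$0\le E\le q/C_p$. Then $q\ge4$ if $q$ is even, and $q\ge23$ if $q$ is odd.

Choose coordinates in which the vertical direction is not determined. For
$P=(x_P,z_P)\in U$ put $\ell_P=X+x_PY+z_P$, and let
\[
R=\prod_{P\in U}\ell_P,\qquad A=R-X^q+X,\qquad D=Y^q-Y,\qquad d=\deg_XA .
\]
Subscripts $X,Y$ denote partial derivatives. For $\xi,y\in\F_q$, the
\emph{line $(\xi,y)$} is the line $\xi+xy+z=0$, and we call $y$ its direction.
The number $w(\xi,y)$ of points of $U$ on it is the multiplicity of $\xi$ as a
root of $R(X,y)$. The line is a \emph{tangent} if $w=1$, a \emph{$w$-secant} if
$w\ge2$, and a \emph{bisecant} if $w=2$. Let $\D\subseteq\F_q$ be the set of
determined directions and $\T=\F_q\setminus\D$. Then $|\T|=t-1$, and
$R(X,y)=X^q-X$ exactly when $y\in\T$.

The part of $R$ of total degree $q$ is $X^q-XY^{q-1}$. So for $1\le i\le q-2$,
the coefficient of $X^{q-i}$ in $R$ has degree at most $i-1$. It vanishes on
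$\T$, so it is zero if $i<t$. Hence
\begin{equation}\label{dbound}
d\le q-t=N-1 .
\end{equation}

Consider the derivation $\delta=A\,\partial_X-D\,\partial_Y$. We have
$\delta\ell_P=A-x_PD=R-\ell_P^q+\ell_P$. Therefore
\begin{equation}\label{cof}
\delta R=AR_X-DR_Y=cR,\qquad\text{where}\quad c=R_X-\sum_{P\in U}\ell_P^{\,q-1}.
\end{equation}
In particular,
\begin{equation}\label{value}
c(\xi,y)=R_X(\xi,y)+w(\xi,y)\qquad(\xi,y\in\F_q).
\end{equation}
On a $w$-secant this reads $c(\xi,y)=w$ in $\F_p$.

\begin{lemma}\label{small}
We have $c=I\cdot\prod_{y\in\T}(Y-y)^2$, where $I\in\F_q[X,Y]$ is zero or has
total degree at most $E-1$.
\end{lemma}
\begin{proof}
Let $y\in\T$ and $\varepsilon=Y-y$. Modulo $\varepsilon^2$ we have
$D\equiv-\varepsilon$ and $A\equiv\varepsilon A_1(X)$ for some $A_1$. So
\[
cR=A(A_X-1)-DA_Y\equiv-\varepsilon A_1+\varepsilon A_1=0 .
\]
Since $R$ is monic in $X$, we get $\varepsilon^2\mid c$. This argument and
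\eqref{cof} hold for any set of $q$ points, so we may also apply them with the
two coordinates interchanged. Thus $Y_0^2$ divides the form
\[
\partial_X\prod_P(X+x_PY+z_PY_0)-\sum_P(X+x_PY+z_PY_0)^{q-1},
\]
which means that $\deg c\le q-3$. Finally, $q-3-2(t-1)=E-1$.
\end{proof}

\begin{lemma}
The polynomial $c$ does not depend on $X$.
\end{lemma}
\begin{proof}
Suppose $j=\deg_XI\ge1$, so $j<E$. The coefficient of $X^j$ in $I$ has degree
at most $E-1-j$. Hence $c(X,y)$ has degree $j$ for at least $N-(E-1-j)>t+j$
directions $y\in\D$.

Fix such a $y$, and let $n_w$ be the number of $w$-secants in this direction.
By \eqref{value}, $n_w\le j$ for each $w\ge2$. Every root of $R(X,y)$ is a root
of $A(X,y)\ne0$, so at most $q-t$ lines in this direction meet $U$. Thus
$\sum(w-1)n_w\ge t$, and
\[
\sum w(w-1)n_w\ge6t-\sum_{w=2}^5(6-w)(w-1)n_w\ge6t-20j>0 .
\]
Counting ordered pairs of points of $U$ now gives
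\[
q^2>(t+j)(6t-20j)\ge(t+E)(6t-20E)=\tfrac12(q+E)(3q-23E)\ge q^2,
\]
a contradiction.
\end{proof}

From now on $c=c(Y)$. If $c\ne0$, then \eqref{cof} shows that $AR_X$ has
$X$-degree $q$ and leading coefficient $c$. In that case we put
\[
g=\deg_XR_X=q-d,\qquad e=d-g .
\]
Since $R_X=A_X-1$, we have $1\le g<q/2<d$ and $e\ge1$.

\begin{lemma}\label{onedir}
Let $y\in\D$, $\Phi=R(X,y)$, $a=A(X,y)$ and $\gamma=c(y)$.
\begin{enumerate}
\item[(a)] If $\gamma=0$, then $p\mid w(\xi,y)$ for all $\xi$.
\item[(b)] If $\gamma\ne0$, then $p$ is odd, $\gamma\in\{2,1/2\}$,
$\deg\Phi'=g$, $\Phi''\ne0$, and exactly $d$ lines in direction $y$ meet $U$.
Moreover, $a$ is squarefree and has the same roots as $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y=y$ in \eqref{cof} and differentiate twice, using $a'=\Phi'+1$:
\begin{equation}\label{three}
a\Phi'=\gamma\Phi,\qquad a\Phi''=\Phi'(\gamma-1-\Phi'),\qquad
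a\Phi'''=\Phi''(\gamma-2-3\Phi').
\end{equation}
If $\gamma=0$, then $\Phi'=0$, which gives (a).

Let $\gamma\ne0$. The leading coefficients of $A$ and $R_X$ do not vanish at
$y$, so $\deg a=d$ and $\deg\Phi'=g$. Every root of $\Phi$ lies in $\F_q$ and
so is a root of $a$. By the first equation $a$ has no other roots and no
repeated roots. Thus exactly $d$ lines meet $U$. The second equation gives
$\Phi''\ne0$, so $p\ne2$.

At each root of $a$, the value of $\Phi'$ is $0$ or $\gamma-1$ by
\eqref{value}. So the last bracket in \eqref{three} equals $\gamma-2$ or
$1-2\gamma$ there. If both were nonzero, $\Phi''$ would have $d>\deg\Phi''$
roots.
\end{proof}

For $P\in U$ define
\[
F_P(Y)=\prod_{Q\in U\setminus\{P\}}(\ell_Q-\ell_P).
\]
This is the restriction of $R_X$ to $\ell_P=0$, and it has degree $q-1$. If the
line through $P$ in direction $y$ has $w$ points of $U$, then $\ord_yF_P=w-1$.
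If $PQ$ is a bisecant $(\xi,y)$, then
\begin{equation}\label{bisec}
F_P'(y)=(x_Q-x_P)\,\frac{R(X,y)}{(X-\xi)^2}\bigg|_{X=\xi}=-F_Q'(y)\ne0 .
\end{equation}

\section{Characteristic two}

Let $p=2$. By Lemmas~\ref{small} and~\ref{onedir}, $c$ vanishes on $\F_q$, so
$c=0$. Then $AR_X=DR_Y$, and comparing $X$-degrees shows that $R_X$ does not
depend on $X$. So all the $F_P$ are equal. Hence all lines in a direction
$y\in\D$ that meet $U$ do so in the same number $w_y\ge2$ of points, and
$w_y\mid q$. Since $\sum_{y\in\D}(w_y-1)=q-1$, at least $(3N-q+1)/2>q/4$
directions have $w_y=2$.

For such a direction, $R(X,y)=\varphi^2$ with $\varphi=X^{q/2}+\varphi_0$
squarefree, and $A(X,y)=\varphi b$ for a polynomial $b$. By \eqref{dbound},
$\deg\varphi_0\le(q+E)/4$ and $\deg b\le E/2$. Differentiating
$\varphi b=\varphi^2-X^q+X$ gives
\[
\varphi b'=1+\varphi_0'b .
\]
The right side has degree less than $(q+3E)/4<q/2$. So $b'=0$, and
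$\varphi'=\varphi_0'$ is a nonzero constant. By \eqref{bisec}, the difference
$x_Q-x_P=F_P'(y)/\varphi'^2$ is the same for all bisecants $PQ$ in this
direction. Thus $U$ is invariant under a nonzero translation in direction $y$.

The group of translations preserving $U$ therefore has order greater than
$q/4$. So $U$ is a union of at most two of its cosets. In characteristic two
such a union is linear. This proves Theorem~\ref{main} for even $q$.

\section{Irregular directions}

From now on $q$ is odd. If $c=0$, then Lemma~\ref{onedir}(a), applied to the
lines through one point of $U$, gives $N\le(q-1)/2$. So $c\ne0$. We use the
following constants.
\[
\begin{array}{c|cccc}
p&3&5&7&\ge11\\\hline
p_*&9&5&7&p\\
\kappa&6&5&5&3\\
\iota&2&12/5&15/7&21/11\\
\zeta&5/3&1/5&0&0
\end{array}
\]
Call $y\in\D$ \emph{null} if $c(y)=0$. By Lemma~\ref{small} there are fewer
than $E$ null directions. Call a non-null $y\in\D$ \emph{regular} if all its
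secants have $w\equiv2\pmod{p_*}$, and \emph{irregular} otherwise. Let $B$ be
the number of irregular directions.

For $p\ge5$, an irregular direction has $c(y)=1/2$, so its secants have
$w\ge(p+1)/2$. For $p=3$, all secants in non-null directions have
$w\equiv2\pmod3$. Call a tangent $(\xi,y)$ \emph{simple} if
$R_{XX}(\xi,y)\ne0$.

\begin{lemma}\label{irr}
Every irregular direction has more than $q/\kappa$ simple tangents.
\end{lemma}
\begin{proof}
Use the notation of Lemma~\ref{onedir}, and let $u$ be the number of simple
tangents.

\emph{The case $p\ge5$.} Suppose there are $k$ secants. They satisfy
$\sum(w-1)=q-d=g$, so $k\le2g/(p-1)<q/(p-1)$. They account for at least
$\sum(w-2)=g-k$ roots of $\Phi''$, with multiplicity. So the tangents account
for fewer than $k$ roots.

At a tangent, $\gamma-2-3\Phi'$ vanishes and $a$ has a simple root. By
\eqref{three}, $\Phi'''/\Phi''$ has no pole there, so the order of $\Phi''$ is
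divisible by $p$. Hence at most $k/p$ tangents are not simple, and
\[
u\ge d-k-\frac kp>q\Bigl(\frac12-\frac{p+1}{p(p-1)}\Bigr)\ge\frac q\kappa .
\]

\emph{The case $p=3$.} Here $\gamma=-1$. Put $\Gamma=\Phi'-1$ and
$M=a^2/\Phi$. By \eqref{three}, $M=-a/\Phi'=\Gamma/\Gamma'$. Since
$\Gamma''=\Phi'''=0$, we have $M'=1$. So $M=X+\theta^3$ for some
$\theta\in\F_q(X)$. With $\eta=X^{q/3}+\theta$,
\begin{equation}\label{cube}
\eta^3=\Phi-a+M=M(\Phi'^2+\Phi'+1)=M\Gamma^2 .
\end{equation}
Here and below, the degree of a rational function is the degree of its
numerator minus that of its denominator. Zeros and poles are finite ones,
counted with multiplicity over $\overline{\F}_q$.

Let $\sigma$ be the number of tangents. The function $M$ has degree $e$, a
simple zero at each tangent, order $2-w$ at each $w$-secant, and no other zeros
or poles. So $\theta$ has $(\sigma-e)/3$ poles and degree at most $e/3$. As the
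direction is irregular, some pole of $\theta$ has order prime to $3$. Thus
$\eta'=\theta'\ne0$. This function has at most $2(\sigma-e)/3$ poles and degree
less than $e/3$. So it has fewer than $(2\sigma-e)/3$ zeros.

We now count these zeros from below, using \eqref{cube}. Every tangent is a
root of $\Gamma$, and no secant is.
\begin{itemize}
\item At a root of $\Gamma$ that is not a tangent, $\ord\Gamma=3k$ and
$\ord\eta=2k$ for some $k\ge1$. So $\ord\eta'\ge k$.
\item At a tangent, $\ord\Gamma=3k+1$ and $\ord\eta=2k+1$, where $k=0$ exactly
if the tangent is simple. If $k\ge1$, then $\ord\eta'\ge k+2$. Indeed, for
$k\ge2$ we have $2k\ge k+2$, and for $k=1$ the order of $\eta$ equals the
characteristic.
\end{itemize}
The numbers $k$ sum to $(g-\sigma)/3$. Therefore
\[
\frac{g-\sigma}3+2(\sigma-u)<\frac{2\sigma-e}3 .
\]
So $6u>g+e+3\sigma\ge d+3u$, and $u>d/3>q/6$.
\end{proof}

\section{Expansion at a point}

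Fix $P\in U$, and write $F=F_P$ and $L=\ell_P$. Expand
\[
R=FLv,\qquad v=\prod_{Q\ne P}\Bigl(1+\frac L{\ell_Q-\ell_P}\Bigr)
=1+\alpha L+\beta L^2+\cdots,\qquad\alpha,\beta\in\F_q(Y).
\]
The poles of $\alpha$ and $\beta$ lie at directions of secants through $P$, and
have orders at most $1$ and $2$, respectively. At a bisecant, $\alpha$ has a
simple pole and $\beta$ has at most a simple pole. For $y\in\T$ we have
$R(X,y)=L^q-L$, so $F(y)=-1$ and $\alpha(y)=\beta(y)=0$. In the variables
$L,Y$ the top-degree part of $R$ is $L^q-LY^{q-1}$, so
\[
\deg\alpha\le-2,\qquad\deg\beta\le-3 .
\]

Modulo $L^3$ we have $\delta L/L\equiv1+Fv$. So \eqref{cof} gives
\[
c\equiv-\frac{DF'}F+1+Fv+\frac{\delta v}v,\qquad
\delta v\equiv-D(\alpha'L+\beta'L^2)+(\alpha L+2\beta L^2)(1+Fv).
\]
Comparing constant terms, and then the coefficients of $L$ and $L^2$ in the
resulting congruence $Fv(v-1)+\delta v\equiv0$, we obtain
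\begin{equation}\label{ode}
DF'=F(F+1-c),\qquad D\alpha'=(2F+1)\alpha,\qquad
D\beta'=(3F+2)\beta+2F\alpha^2 .
\end{equation}

Call $P$ \emph{ordinary} if $\alpha\ne0$. Then $\beta\ne0$ by \eqref{ode}. The
restriction of $R_{XX}$ to $L=0$ is $2F\alpha$, and $R_{XX}\neq0$ has
$X$-degree less than $g$. So more than $q/2$ points are ordinary.

Let $\tau=\tau_P$ count the tangents through $P$ in determined directions. Let
$\nu=\nu_P\le\tau$ count the simple tangents through $P$ in irregular
directions. A tangent through $P$ in direction $y$ is simple exactly if
$\alpha(y)\ne0$, so $\nu=0$ unless $P$ is ordinary. The $N-\tau$ secants
through $P$ satisfy
\begin{equation}\label{mass}
\sum(w-2)=q-1-(N-\tau)=t-2+\tau .
\end{equation}

\begin{lemma}\label{tau}
We have $B\le\kappa E$. Every ordinary point has $\tau\le E$ and lies on a
bisecant.
\end{lemma}
\begin{proof}
For an ordinary point, $\alpha$ has at least $t-1$ zeros, at most $N-\tau$
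poles, and degree at most $-2$. Hence $\tau\le N-t-1=E$. By Lemma~\ref{irr},
$Bq/\kappa\le\sum_P\nu_P\le qE$.

An ordinary point lies on at least $t+1$ secants. At most $7E$ of them are in
null or irregular directions. By \eqref{mass}, at most $(t+E)/5$ of the others
have $w>2$. Since $t\ge11E$, some secant is a bisecant.
\end{proof}

For an ordinary point put
\[
\Xi=c\beta(\beta+2\alpha^2)+8F\alpha^4,
\]
and call the point \emph{good} if $\Xi=0$. The next lemma is the main step.

\begin{lemma}\label{good}
At least $q/2$ points of $U$ are good.
\end{lemma}
\begin{proof}
Let $P$ be ordinary, and put $\lambda=\alpha/\beta$ and $\rho=\alpha^2/\beta$.
By \eqref{ode},
\begin{equation}\label{rho}
D\rho'=F\rho(1-2\rho),\qquad D\lambda'+\lambda=-\lambda F(1+2\rho).
\end{equation}
Apply $D\,\partial_Y$ to the second equation. Since $D'=-1$,
\[
D^2\lambda''=\lambda F\bigl[(1+2\rho)(2F\rho+c)-2F\rho(1-2\rho)\bigr]
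=\lambda F\bigl[c(1+2\rho)+8F\rho^2\bigr].
\]
Equivalently,
\begin{equation}\label{xi}
F\alpha\,\Xi=D^2\beta^3(\alpha/\beta)'' .
\end{equation}
Note that $\beta^3(\alpha/\beta)''$ is a polynomial in $\alpha,\beta$ and their
derivatives.

Suppose $\Xi\ne0$. Then $\deg\Xi\le q-9$, and all poles of $\Xi$ lie in $\D$.
For $y\in\T$ we have $\ord_y\Xi\ge4$, by Lemma~\ref{small}. For $y\in\D$, we
bound the order according to the line through $P$ in direction $y$.
\begin{itemize}
\item At a tangent, $\ord_y\Xi\ge0$. At a simple tangent, $\ord_y\Xi\ge2$ by
\eqref{xi}.
\item At a bisecant, $\ord_y\Xi\ge-1$. Indeed, $\ord_y(F\alpha)=0$, and
$(Y-y)\alpha$ and $(Y-y)\beta$ have no pole at $y$. So the right side of
\eqref{xi} has order at least $2-3$.
\item At any other secant, $\ord_y\Xi\ge-4$, and $\ord_y\Xi\ge-3$ if $y$ is
null. Both follow from the definition of $\Xi$.
\end{itemize}
So at a $w$-secant in a regular direction, $-\ord_y\Xi\le1+3(w-2)/p_*$. The
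same bound holds with $\iota$ added in an irregular direction. It holds with
$\zeta$ added in a null direction, where $w\ge p$. Summing, and using
\eqref{mass},
\[
4(t-1)-(q-9)\le N-\tau+\frac3{p_*}(t-2+\tau)+\iota(B-\nu)+\zeta E-2\nu .
\]
Since $\tau\ge\nu$, it follows that
\begin{equation}\label{cost}
\Bigl(\frac12-\frac3{2p_*}\Bigr)q<\Bigl(\frac52-\frac3{2p_*}+\zeta\Bigr)E
+\iota B-\Bigl(3-\frac3{p_*}+\iota\Bigr)\nu .
\end{equation}
With $B\le\kappa E$ and $\nu\ge0$, this gives $q<48E$ for $p=3$, $q<46E$ for
$p=7$, and $q<23E$ for $p\ge11$. Each is false. So for $p\ne5$ every ordinary
point is good.

For $p=5$, \eqref{cost} says that $\nu<\nu_0:=(E+B)/2-q/24$. Here $\nu_0<E$,
because $B\le5E$ and $q>48E$. Suppose that fewer than $q/2$ points are good.
Then some ordinary point is not good, so $\nu_0>0$. Hence every point that is
not good has $\nu<\nu_0$, while good points have $\nu\le E$. By
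Lemma~\ref{irr},
\[
\frac{Bq}5\le\sum_P\nu_P\le\frac q2(E+\nu_0).
\]
This gives $q/24\le3E/2+B/10\le2E$, a contradiction.
\end{proof}

\begin{lemma}\label{F0}
There is a polynomial $F_0\in\F_q[Y]$ with $DF_0'=F_0(F_0+1-c)$ such that every
good point $P$ satisfies
\begin{equation}\label{quad}
(F_P-F_0)^2+c(F_P-F_0)+\tfrac12cF_0=0 .
\end{equation}
Moreover, $F_0(y)=1$ if $y$ is the direction of a bisecant through a good
point.
\end{lemma}
\begin{proof}
For a good point put $F^*=F_P^*=F(1-2\rho)$. We show that $F^*$ has the stated
properties at $P$, and then that it does not depend on $P$.

Equations \eqref{ode} and \eqref{rho} give $D(F^*)'=F^*(F^*+1-c)$. The
condition $\Xi=0$ reads
\begin{equation}\label{crho}
c(1+2\rho)=-8F\rho^2 .
\end{equation}
After multiplication by $F/2$, this is \eqref{quad} with $F^*$ in place of
$F_0$. That equation is monic in $F^*$, so $F^*$ is a polynomial. It also shows
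that $\deg F^*\le q-1$, and that $F^*(y)=F(y)$ whenever $c(y)=0$.

At a bisecant direction $y$, the functions $D\beta'$ and $\beta$ have the same
residue, and $F\alpha^2$ has a simple pole. So \eqref{ode} gives
$\operatorname{Res}_y\beta=-2\operatorname{Res}_y(F\alpha^2)\ne0$. Thus
$(F\rho)(y)=-1/2$ and $F^*(y)=1$.

\emph{The case $p\ge5$.} Take the logarithmic derivative of \eqref{crho}, and
simplify using \eqref{crho} again:
\[
\frac{Dc'}c=F+1-c+2F^*-\frac{2\rho F^*}{1+2\rho}=3F^*+1-2c .
\]
So $F^*$ is determined by $c$.

\emph{The case $p=3$.} Let $P,Q$ be good, and suppose
$\Delta=F_P^*-F_Q^*\ne0$. Then $\Delta$ vanishes on $\T$, and
\[
D\Delta'/\Delta=F_P^*+F_Q^*+1-c .
\]
At $y\in\F_q$ the left side takes the value $-\ord_y\Delta$ in $\F_3$. The
right side equals $1$ if $y$ is null, or if the lines through $P$ and $Q$ in
direction $y$ are both bisecants. At all these $y$ we have $\ord_y\Delta\ge2$.

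Consider the remaining $y\in\D$. For at most $2E$ of them, one of the two lines
is a tangent. For the others, one of the lines has $w>2$. Let $k_1$ of these
directions be irregular and $k_2$ regular. By \eqref{mass} and Lemma~\ref{tau},
$3k_1+9k_2\le q+E$ and $k_1\le6E$. So at most $2E+(q+E)/9+4E=(q+55E)/9$
directions remain. The number of zeros of $\Delta$ is therefore at least
\[
t-1+2N-\frac{2(q+55E)}9=q+1+\frac{5q-211E}{18}>q .
\]
This contradicts $\deg\Delta\le q-1$.
\end{proof}

\section{Proof of Theorem~\ref{main} for odd $q$}

Put $G=R_X-F_0$ and $\Pi(S)=S^2+cS+\frac12cF_0$.

\paragraph{Step 1: a cubic differential equation.} We claim that
\begin{equation}\label{cubic}
cR\,G_X=-G\,\Pi(G).
\end{equation}
Let $\Omega=cRR_{XX}+G\,\Pi(G)$. Differentiating \eqref{cof} with respect to
$X$ gives
\begin{equation}\label{dRX}
\delta R_X=AR_{XX}-DR_{XY}=R_X(c-1-R_X).
\end{equation}
So $\deg_XR_{XX}\le2g-d$. Combining \eqref{cof} and \eqref{dRX},
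\[
cRR_{XX}+R_X^3=(c-1)R_X^2+D(R_XR_{XY}-R_YR_{XX}).
\]
Since $\deg_XR_Y\le d$, it follows that $\deg_X\Omega\le2g<q$. On the other
hand,
\[
\Omega_X=cRR_{XXX}+3R_{XX}\Pi(G).
\]
For a good point $P$, both $R$ and $\Pi(G)$ vanish on $\ell_P=0$, by
\eqref{quad}. So $\ell_P^2\mid\Omega$. Lemma~\ref{good} now gives $\Omega=0$.

\paragraph{Step 2: three classes of points.} By Lemma~\ref{tau} there is a
bisecant $PQ$ with $P$ good. Let $y$ be its direction, and put $F_1=F_P$ and
$F_2=F_Q$. By \eqref{bisec}, $F_1$ and $F_2$ have simple zeros at $y$, with
opposite derivatives. Also $F_0(y)=1$. So $F_0,F_1,F_2$ are distinct.

Restricting \eqref{cubic} to $\ell_{P'}=0$ shows that, for each $P'\in U$, the
difference $F_{P'}-F_0$ is zero or a root of $\Pi$. Hence the roots of $\Pi$
are $F_1-F_0$ and $F_2-F_0$, and $U$ is the disjoint union of the sets
\[
U_i=\{P'\in U:F_{P'}=F_i\},\qquad i=0,1,2 .
\]
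Eliminating $c$ from the sum and the product of the roots of $\Pi$ gives
\begin{equation}\label{harm}
2F_1F_2=F_0(F_1+F_2).
\end{equation}

In direction $y$, the points of $U_0$ lie on tangents and all other points lie
on bisecants. By \eqref{bisec}, each bisecant joins $U_1$ to $U_2$. Since
$c(y)=2$, exactly $d$ lines in this direction meet $U$. So
\[
|U_1|=|U_2|=q-d=g,\qquad|U_0|=e\ge1 .
\]
A translation of $U$ changes none of $c,F_0,F_1,F_2$, so we may assume that
$U_0$ contains the origin.

Put $R_i=\prod_{P'\in U_i}\ell_{P'}$, and let $b(Y)$ be the leading coefficient
of $R_X$ in $X$. For $i=1,2$, the polynomial $R_i$ divides $R_X-F_i$ and has
the same $X$-degree. Hence
\begin{equation}\label{Ri}
R_X-F_i=bR_i\quad(i=1,2),\qquad\Pi(G)=b^2R_1R_2 .
\end{equation}

\paragraph{Step 3: $e$ divides $q$.} The distinct polynomials $F_1,F_2$ have
degree less than $q$, so they differ at some $y_1\in\F_q$. By \eqref{value},
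each takes the value $0$ or $c(y_1)-1$ there. So we may assume
$F_1(y_1)=0\ne F_2(y_1)$. By \eqref{harm}, $F_0$ and $F_1$ have the same order
$m\ge1$ at $y_1$.

In direction $y_1$, the $g$ points of $U_2$ therefore lie on tangents, and the
other $g+e$ points lie on $(m+1)$-secants. This direction is determined and not
null, so there are $d-g=e$ secants. Thus $g=em$, and
\[
q=2g+e=er,\qquad\text{where } r=2m+1 .
\]
In particular, $e$ and $r$ are powers of $p$.

\paragraph{Step 4: an equation for $R_0$.} Put
$\Lambda=cR_0/(2b^2)\in\F_q(Y)[X]$. By \eqref{Ri} and \eqref{cubic},
\[
cR=2\Lambda\Pi(G),\qquad G=-2\Lambda G_X .
\]
Differentiating the first equation and using the second gives
$c(G+F_0)=2\Lambda_X\Pi(G)-G(2G+c)$. This says that $\Lambda_X=1$.

From \eqref{dRX} and the differential equation of $F_0$ we get
\[
\delta G=G(c-1-2F_0-G),\qquad
\delta G_X=\partial_X(\delta G)-A_XG_X=G_X(c-2-3F_0-3G).
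\]
Hence $A-D\Lambda_Y=\delta\Lambda=\Lambda(2G+F_0+1)$. Subtract this from
$R=\Lambda(2G^2/c+2G+F_0)$. Since $R-A=X^q-X$, we obtain
\begin{equation}\label{lac}
(G/b)^2R_0=X^q+\Lambda+D\Lambda_Y-X .
\end{equation}

Over an algebraic closure of $\F_q(Y)$, write the right side as $\eta^s$, where
$\eta$ is a monic polynomial in $X$ and $s$ is the largest possible power of
$p$. Then $\eta_X\ne0$. Also $\deg\eta_X<e$, because $\eta-X^{q/s}$ has degree
at most $e/s$.

Since $s$ is odd and $R_0$ is squarefree, \eqref{lac} gives $\eta=R_0V^2$ with
$V$ monic. Then $V\mid\eta_X$, so $e\le q/s=e+2\deg V<3e$. Both $e$ and $q/s$
are powers of $p\ge3$. Hence $V=1$ and $s=r$. Therefore
\begin{equation}\label{final}
R_0^{\,r}=X^q+\Lambda+D\Lambda_Y-X,\qquad G=bR_0^{\,m}.
\end{equation}

\paragraph{Step 5: the cone.} Let $\Sigma$ be the set of exponents of $X$
occurring in $R_0$. Since $X$ is a simple factor of $R_0$, we have
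$0\notin\Sigma$ and $1\in\Sigma$. By \eqref{final},
$r\Sigma\subseteq\Sigma\cup\{q\}$. So every $j\in\Sigma$ satisfies $r^kj=q$ for
some $k\ge1$. Taking $j=1$ shows that $\F_r$ is a subfield of $\F_q$. It
follows that every $j\in\Sigma$ is a power of $r$.

Thus $R_0$ is $\F_r$-linear in $X$. Its roots are the elements $-(xY+z)$ with
$(x,z)\in U_0$. So $W=U_0$ is an $\F_r$-subspace with $e=q/r$ elements.

By \eqref{Ri} and \eqref{final}, $R_i=R_0^{(r-1)/2}-(F_i-F_0)/b$ for $i=1,2$.
So $U_i$ is invariant under translation by $W$ and under multiplication by $H$.
Choose $u_i\in U_i$. Then $W+Hu_i$ has $em=g$ elements, so it equals $U_i$.

If $u_1,u_2$ were $\F_r$-dependent modulo $W$, then $U=W+\F_ru_1$ would be
linear, contrary to $N\ge(q+3)/2$. So $U$ is an $\F_r$-cone. Finally, by
\eqref{dbound},
\[
N\ge d+1=\frac{q+e}2+1=\frac{q+q/r}2+1 .
\]
This proves Theorem~\ref{main}.\qed

\section{Proofs of the corollaries}

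\begin{proof}[Proof of Corollary~\ref{gap}]
By Theorem~\ref{main}, either $N>q/2+q/(2C_p)+1$, or $N\ge(q+q/r')/2+1$ for a
proper subfield $\F_{r'}$. Since $r'\le r$, the bound follows.

For sharpness, write $\F_q=\F_r\oplus W_0$ as an $\F_r$-space. Take the cone
with $W=W_0\times\{0\}$, $u_1=(1,0)$ and $u_2=(0,1)$. It determines the
horizontal direction. Its other directions have inverse slopes forming the set
$(\{0\}\cup(-H))+W_0$. So
\[
N=1+\frac{r+1}2\cdot\frac qr=\frac{q+q/r}2+1 .
\]
As $N>(q+3)/2$, this set is neither linear nor equivalent to $\UU_q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{square}]
Linear sets give $N=1$ or $N=p+1$, and $\F_q$-cones give $N=(q+3)/2$.

For an $\F_p$-cone, let $\pi\cong\mathrm{PG}(2,p)$ be the projective plane of
the space $W+\F_pu_1+\F_pu_2$. The nonzero differences of points of the cone
represent exactly the points on $k=(p+3)/2$ lines of $\pi$ through the point
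$W$.

The $p^2+1$ one-dimensional $\F_q$-subspaces of $\F_q^2$ partition the
$p^2+p+1$ points of $\pi$, and each meets $\pi$ in a point or a line. So
exactly one of them gives a line $S$. Hence $N-1$ is the number of points
outside $S$ on the $k$ lines. There are three cases.
\begin{itemize}
\item If $S$ is one of the $k$ lines, then $N=1+(k-1)p=(q+p)/2+1$.
\item If $S$ does not pass through $W$, then $N=2+k(p-1)=(p+1)^2/2$.
\item If $S$ is another line through $W$, then $N=1+kp=(q+3p)/2+1$.
\end{itemize}
All three occur, since any basis of a three-dimensional $\F_p$-subspace defines
a cone.
\end{proof}

\end{document}
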